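\documentclass{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{lem}[dfn]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\mO}{\mathcal O}
\newcommand{\U}{\mathcal U}
\newcommand{\cT}{\mathcal T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cC}{\mathcal C}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\Om}{\Omega}
\newcommand{\n}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\Linf}{L_\infty}
\newcommand{\wh}{\widehat}
\newcommand{\ev}[2]{\langle #1,\,#2\rangle}
\DeclareMathOperator{\Hom}{Hom}

\title[Formality for Lie algebroid chains]{A short proof of the
formality theorem for Hochschild chains of a Lie algebroid}
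\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Calaque, Dolgushev and Halbout proved that the Hochschild chains of a
smooth Lie algebroid form a formal module over its polydifferential
operators, functorially in the algebroid and a connection. We give a
short proof, in which the quasi-isomorphisms of Kontsevich and Shoikhet
for formal power series are applied directly to the algebra of jets.
It needs neither a Fedosov differential nor a space of formal coordinate
systems. One Poincar\'e lemma gives all four resolutions, and the only
auxiliary choice is a linear projection of the enveloping algebra onto
the algebroid. Together with the Dolbeault lemma, the same argument
proves the holomorphic version of the theorem.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Kontsevich's formality theorem \cite{K} compares polyvector fields with
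polydifferential operators. Tsygan \cite{Ts} conjectured that the
comparison extends to the modules of differential forms and Hochschild
chains. Shoikhet \cite{S} proved this for affine space, and Dolgushev
\cite{D2} for all smooth manifolds. The four complexes make sense for
any Lie algebroid $E$. Calaque \cite{C} extended Kontsevich's theorem to
this setting, and Calaque, Dolgushev and Halbout \cite{CDH} extended the
theorem on chains. Our aim is a simpler proof of the latter result.

We know of two earlier proofs. Both start from the theorems of
Kontsevich and Shoikhet for formal power series, so the work lies in the
globalization. The proof in \cite{CDH} builds a flat connection on
$\hat S(E^\vee)$ by Fedosov's iteration and finds its flat sections by a
second iteration. It then identifies these sections with the four
complexes of $E$, each by its own argument. The holomorphic case
requires a further Fedosov construction. The proof of Calaque, Rossi and
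Van den Bergh \cite{CRV}, which is valid over ringed sites, follows
\cite{CV}: it passes to the infinite-dimensional space of formal
coordinate systems and descends to the quotient by the linear group. The
related theorems for Lie pairs \cite{LSX1} and DG manifolds \cite{LSX2}
again rely on Fedosov resolutions.

Both constructions can be dispensed with. The jets of $E$, that is, the
linear forms on its enveloping algebra $\U$, are locally a power series
algebra. Left multiplication in $\U$ gives a flat connection on this
algebra. Right multiplication commutes with left multiplication, and so
gives the flat sections by a closed formula. To apply the local theorems
one only has to say which jets are linear, and any linear projection
$\U\to E$ that kills $1$ does this. Curvature, torsion and the Bianchi
identities never appear.

The individual ingredients are known. Jets of a Lie algebroid and their
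connection are studied by Nest and Tsygan \cite{NT}. The right action
and the flat bases it provides are in \cite{CV}, and the description of
$E$-chains as flat Hochschild chains of the jet algebra is in
\cite{CRV}, following \cite{CDH}. Section \ref{s:jets} condenses that
material and proves what we need of it. For $E=TM$, the use of one
family of formal coordinates, given up to linear changes, goes back to
\cite{K}; see also \cite{CFT,AM}. The twisting and gluing argument is
Dolgushev's \cite{D1,D2}. Our projection comes from the
Poincar\'e--Birkhoff--Witt map of \cite{NWX,LGSX}, whose version for
jets is in \cite{BP}. What we add is that these pieces alone prove the
whole theorem, including its functoriality and its holomorphic version.

We quote the two local formality theorems, the general procedure of
twisting by a Maurer--Cartan element, Rinehart's PBW theorem and, in the
holomorphic case, the Dolbeault lemma. All of them are also inputs of
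\cite{CDH}. No global formality theorem is used.

Section \ref{s:def} contains the definitions. In section \ref{s:thm} we
state the main result (theorem \ref{main}) and the local theorems. The
resolutions are obtained in section \ref{s:jets}, and the proof is
completed in section \ref{s:proof}. Section \ref{s:holo} treats
holomorphic Lie algebroids, and the last section collects a few remarks.

\subsection*{Notations}
Outside section \ref{s:holo}, $\mO$ is the sheaf of real smooth
functions on a manifold $M$, and $E$ is a Lie algebroid of rank $r$ over
$M$ with anchor $\rho$. Unmarked tensor products and $\Hom$ sheaves are
those of left $\mO$-modules. The letter $f$ denotes a local function and
$u,v$ denote local sections of $E$. We write $e_i$ for a local frame of
$E$ and $\xi^i$ for the dual frame. Repeated indices are summed and
signs follow the Koszul rule. A \emph{pair} is a sheaf of differential
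graded Lie algebras (DGLAs) together with a sheaf of DG modules over it.

\section{The complexes attached to a Lie algebroid}\label{s:def}

\subsection{Polyvector fields and forms}

The sheaf $T_E$ of \emph{$E$-polyvector fields} has $\wedge^{k+1}E$ in
degree $k\ge-1$. Its differential is zero, and its bracket extends
$[u,v]$ and $[u,f]=\rho(u)f$ by the Leibniz rule. Let
$\Om_E=\wedge E^\vee$, with the de Rham differential $d_E$ given by
Cartan's formula in terms of the anchor and the bracket. The module
$A_E$ of \emph{$E$-forms} is $\wedge E^\vee$ with the opposite grading
and zero differential. An element $\gamma\in T_E^k$ acts on it by
$d_E\iota_\gamma+(-1)^k\iota_\gamma d_E$.

An \emph{$E$-connection} on an $\mO$-module $\cB$ is a family of
operators $\n_u$, $\mO$-linear in $u$, with
$\n_u(fb)=(\rho(u)f)b+f\n_ub$. If it is flat, it extends to a
differential $\n$ on $\Om_E(\cB)=\Om_E\otimes\cB$.

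\subsection{Polydifferential operators}

Let $\U$ be the enveloping algebra of $E$. It acts on $\mO$ through
$\rho$. Its coproduct $\Delta:\U\to\U\otimes\U$, written
$\Delta P=P'\otimes P''$, is determined by
\begin{equation}\label{cop}
\Delta f=f\otimes1,\qquad \Delta u=u\otimes1+1\otimes u,\qquad
\Delta(QP)=Q'P'\otimes Q''P''.
\end{equation}
The PBW theorem \cite{R} says that $\operatorname{gr}\U=S(E)$ for the
filtration by order. In particular, the monomials
$e^\alpha=e_1^{\alpha_1}\cdots e_r^{\alpha_r}$ form a local $\mO$-basis
of $\U$.

The sheaf $D_E$ of \emph{$E$-polydifferential operators} has
$\U^{\otimes(k+1)}$ in degree $k\ge-1$. For $P\in D_E^k$ and
$Q=Q_0\otimes\dots\otimes Q_m$ put
$$
Q\circ_iP=Q_0\otimes\dots\otimes\big(\Delta^{(k)}(Q_i)\cdot P\big)
\otimes\dots\otimes Q_m .
$$
Here $\Delta^{(k)}:\U\to\U^{\otimes(k+1)}$ is the iterated coproduct,
the product is taken factor by factor, and $\Delta^{(-1)}(Q_i)\cdot f$
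means $\rho(Q_i)f$. The bracket of $D_E$ is the graded commutator of
$Q\bullet P=\sum_i(-1)^{ik}Q\circ_iP$, and the differential is
$[1\otimes1,\,\cdot\,]$.

\subsection{Polyjets and Hochschild chains}

The sheaves of \emph{$E$-polyjets} are
$J_l=\Hom(\U^{\otimes(l+1)},\mO)$, $l\ge0$. They carry the flat
\emph{Grothendieck connection}
\begin{equation}\label{gro}
\ev{\n_ua}{Q}=\rho(u)\ev aQ-\ev a{u\bullet Q}
\end{equation}
and the cyclic operator $t$ given by
$\ev{ta}{Q_0\otimes\dots\otimes Q_l}
=\ev a{Q_1\otimes\dots\otimes Q_l\otimes Q_0}$.
An element $P\in D_E^k$ acts on $J_l$ by zero if $k>l$, and otherwise by
the map $\cR_P:J_l\to J_{l-k}$ with\footnote{In \cite{CDH} the term
$\ev a{Q\circ_0P}$ is grouped with the first sum. For $k\ge0$ this makes
no difference. For $k=-1$ the term must be left out, as it is in the
usual action on Hochschild chains.}
\begin{equation}\label{act}
\ev{\cR_Pa}Q=\sum_{i=1}^{l-k}(-1)^{ik}\ev a{Q\circ_iP}
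+\sum_{j=0}^k(-1)^{lj}\ev{t^ja}{Q\circ_0P}.
\end{equation}

\begin{dfn}
The $D_E$-module $C_E$ of \emph{Hochschild $E$-chains} consists in
degree $-l$ of the flat sections of $J_l$. The action is (\ref{act}) and
the differential is $\cR_{1\otimes1}$.
\end{dfn}

In \cite{CDH} the same structure is transported to $J_{l-1}$, where
$J_{-1}=\mO$, along the map $\chi(a)=\ev a{1\otimes\,\cdot\,}$. Lemma
\ref{poinc} below shows again that $\chi$ is bijective on flat sections.

\section{The formality theorem and its local model}\label{s:thm}

\subsection{The statement}

\begin{thm}[{\cite[theorem 2.2]{CDH}}]\label{main}
Let $E$ be a smooth Lie algebroid and $\pa^E$ an $E$-connection on $E$.
There is a commutative diagram
\begin{equation}\label{diag}
\begin{array}{ccccccc}
T_E&\longrightarrow&\cL_1&\longrightarrow&\cL_2&\longleftarrow&D_E\\[1mm]
\downarrow_{\,mod}&&\downarrow_{\,mod}&&\downarrow_{\,mod}&&
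\downarrow_{\,mod}\\[1mm]
A_E&\longrightarrow&\cM_1&\longleftarrow&\cM_2&\longleftarrow&C_E
\end{array}
\end{equation}
whose columns are pairs and whose horizontal arrows are
$\Linf$-quasi-isomorphisms. Its terms and arrows are functorial for
isomorphisms of $(E,\pa^E)$.
\end{thm}

Commutativity means that each lower arrow is a morphism of
$\Linf$-modules over the source of the arrow above it, the module over
the target being pulled back along that arrow.

\medskip\noindent{\bf Remark.}
An $E$-connection always exists: compose an ordinary connection with the
anchor. In \cite{CDH} it is required to be torsion free, which we shall
not need. In our diagram the four outer arrows are strict morphisms, and
only the two middle arrows depend on $\pa^E$. By functoriality, the
diagram is equivariant for any group acting on $(E,\pa^E)$.

\subsection{Formality for formal power series}

Let $R$ be a commutative $\R$-algebra and
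$R[[y]]=R[[y^1,\dots,y^r]]$. We write $T(R)$, $A(R)$, $D(R)$ and $C(R)$
for the polyvector fields, forms, polydifferential operators and
completed Hochschild chains of $R[[y]]$ relative to $R$, graded as
above. Thus $C(R)$ is
$R[[y]]^{\hat\otimes_R(l+1)}=R[[y_0,\dots,y_l]]$ in degree $-l$. On this
component $\Phi\in D^k(R)$, $k\le l$, acts by
\begin{equation}\label{hact}
\cR_\Phi=\sum_{i=1}^{l-k}(-1)^{ik}\Phi_{(i)}
+\sum_{j=0}^k(-1)^{lj}\Phi_{(0)}t^j .
\end{equation}
Here $\Phi_{(i)}$ applies $\Phi$ to the factors $i,\dots,i+k$ and puts
the result in position $i$, and $t$ moves the last factor to the front.

\begin{thm}[Kontsevich \cite{K}, Shoikhet \cite{S}]\label{local}
There are an $\Linf$-quasi-isomorphism
$\cK=(\cK_n)_{n\ge1}:T(\R)\to D(\R)$ and a quasi-isomorphism
$\cS=(\cS_n)_{n\ge0}:C(\R)\to A(\R)$ of $\Linf$-modules over $T(\R)$,
where $T(\R)$ acts on $C(\R)$ through $\cK$ and $n$ counts the
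polyvector arguments. They have the following properties.
\begin{enumerate}
\item $\cK_1$ and $\cS_0$ are the Hochschild--Kostant--Rosenberg maps.
On arguments of fixed degrees, each $\cK_n$ and $\cS_n$ is a finite real
linear combination of operations which take partial derivatives of the
arguments, multiply them and contract indices.
\item For $n\ge2$, $\cK_n$ vanishes if all its arguments are vector
fields.
\item $\cK_n$ for $n\ge2$ and $\cS_n$ for $n\ge1$ vanish if one argument
is a linear vector field $c^i_jy^j\,\pa/\pa y^i$.
\end{enumerate}
\end{thm}

Property (3) for $\cS$ is due to Dolgushev \cite[theorem 3]{D2}.

\begin{lem}\label{base}
For every $R$, the same formulas give $R$-multilinear and
$GL_r(R)$-equivariant quasi-isomorphisms $\cK:T(R)\to D(R)$ and
$\cS:C(R)\to A(R)$ with properties (1)--(3).
\end{lem}

\begin{proof}
Contraction of indices is equivariant. The $\Linf$-identities and the
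vanishing properties are $R$-multilinear and $y$-adically continuous, so
they may be checked on monomials, where they hold by theorem
\ref{local}. The map of complexes $\cK_1$ arises from its restriction to
constant real coefficients by applying $R[[y]]\otimes_\R-$. The map
$\cS_0$ arises from its real homogeneous components (with $y$ and $dy$
of weight one) by applying $R\otimes_\R-$ and taking the product. So
both are quasi-isomorphisms for every $R$, because they are for $R=\R$.
\end{proof}

\subsection{Twisting}

We use the following standard fact. It expresses conjugation by
$\exp B$ on symmetric coalgebras and their comodules.

\begin{lem}[{\cite[section 2]{D2}}]\label{twist}
Let $K:\mathfrak g\to\mathfrak h$ be an $\Linf$-morphism of DGLAs. Let
$S:\mathfrak n\to\mathfrak m$ be a morphism of $\Linf$-modules over
$\mathfrak g$ from a DG $\mathfrak h$-module to a DG
$\mathfrak g$-module. Suppose that the four spaces have finite
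decreasing filtrations compatible with all operations and structure
maps. Let $B\in\mathfrak g^1$ have positive filtration degree and
satisfy $dB+\frac12[B,B]=0$. Then
$B'=\sum_{m\ge1}\frac1{m!}K_m(B,\dots,B)$ satisfies the same equation in
$\mathfrak h$. Moreover,
\begin{equation}\label{tw}
K^B_n=\sum_{m\ge0}\frac1{m!}K_{m+n}(\underbrace{B,\dots,B}_m,\,\cdot\,),
\qquad
S^B_n=\sum_{m\ge0}\frac1{m!}S_{m+n}(\underbrace{B,\dots,B}_m,\,\cdot\,)
\end{equation}
are morphisms of the same kinds, once the action of $B$ is added to the
differentials of $\mathfrak g$ and $\mathfrak m$, and that of $B'$ to
the differentials of $\mathfrak h$ and $\mathfrak n$.
\end{lem}

\section{The jet resolutions}\label{s:jets}

\subsection{Fiberwise complexes}\label{fiber}

Let $J$ be a sheaf of $\mO$-algebras locally isomorphic to $\mO[[y]]$.
Denote by $\cT$, $\cA$, $\cD$, $\cC$ its sheaves of polyvector fields,
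forms, polydifferential operators and completed Hochschild chains
relative to $\mO$. Locally they are the sheaves associated with
$V\mapsto T(\mO(V))$, and so on.

Let $F$ be a Lie algebroid and $\n$ a flat $F$-connection on $J$ which
acts by derivations. A derivation of $J$ preserving $\mO$ acts on the
four sheaves by the Leibniz rule, compatibly with all their operations.
We therefore get pairs
$$
\big(\Om_F(\cT),\Om_F(\cA)\big)\quad\text{and}\quad
\big(\Om_F(\cD),\Om_F(\cC)\big),
$$
whose differentials are $\n$ plus the fiberwise differentials.

Given local coordinates $y$, let $d_F$ act on the coefficients of power
series. Then $B=\n-d_F$ is a one-form with values in $\mO$-linear
derivations of $J$, that is, in $\cT^0$. The Leibniz action of a vector
field is the Schouten bracket on $\cT$, the Lie derivative on $\cA$, the
Gerstenhaber bracket on $\cD$, and (\ref{hact}) on $\cC$. Hence on all
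four sheaves
\begin{equation}\label{mc}
\n=d_F+B\,\cdot\,,\qquad\text{with}\qquad d_FB+\tfrac12[B,B]=0,
\end{equation}
the second equation being the flatness of $\n$ on $J$.

\subsection{The algebra of jets}\label{coord}

For the rest of this section $F=E$ and $J=J_0=\Hom(\U,\mO)$, with the
commutative product
$$
\ev{ab}Q=\ev a{Q'}\ev b{Q''}
$$
and the unit $Q\mapsto\rho(Q)1$. By (\ref{cop}), the connection
(\ref{gro}) acts on $J$ by derivations. Let $I$ be the ideal of jets
that vanish on $1\in\U$.

Let $e_i$ be a frame over an open set $V$, and put $R=\mO(V)$. We call
$y^1,\dots,y^r\in I(V)$ \emph{coordinates} if $\ev{y^i}{e_j}=\delta^i_j$.
They exist by the PBW theorem. From (\ref{cop}) we get
$\ev{y^\alpha}{e^\beta}=\alpha!\,\delta_{\alpha\beta}$ whenever
$|\beta|\le|\alpha|$. The pairing of the monomials $y^\alpha$ with the
basis $e^\beta$ is thus triangular, and
$$
J(V)=R[[y]],\qquad J_l(V)=R[[y_0,\dots,y_l]].
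$$
In the second equality $a_0\otimes\dots\otimes a_l$ is the polyjet
$Q_0\otimes\dots\otimes Q_l\mapsto\prod_i\ev{a_i}{Q_i}$.

So the polyjets are the fiberwise chains $\cC$ of $J$. A value $\ev aQ$
involves only finitely many coefficients of $a$, and hence the
identities below may be checked on decomposable $a$. In this way one
sees that the two operators $t$ agree, and that (\ref{gro}) is the
connection induced on $\cC$ by the Leibniz rule.

\begin{lem}[Poincar\'e lemma]\label{poinc}
For $l\ge0$, the complex $(\Om_E(J_l)(V),\n)$ is exact in positive
degrees, and $\chi$ maps its cocycles of degree zero bijectively onto
$J_{l-1}(V)$.
\end{lem}

\begin{proof}
The complex is $N=R[[y_0,\dots,y_l]]\otimes_\R\wedge[\xi^1,\dots,\xi^r]$.
Give weight one to the $\xi^i$ and $y_0^i$, and weight zero to $R$ and
the other variables. The derivation $\n$ raises the degree in $\xi$ by
one, and $\ev{\n_{e_i}y^j}1=-\delta_i^j$ by (\ref{gro}). Therefore
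$$
\n=-\xi^i\frac{\pa}{\pa y_0^i}+(\text{terms raising the weight}).
$$
In particular, the series without terms of weight zero form a subcomplex
$N^+$. Put $h=-y_0^i\,\pa/\pa\xi^i$. Then $\n h+h\n$ is multiplication
by the weight plus terms raising the weight, so a geometric series
inverts it on $N^+$. A complex with a null-homotopic automorphism is
acyclic. Hence $N\to N/N^+$ is a quasi-isomorphism. The quotient is
$R[[y_1,\dots,y_l]]=J_{l-1}(V)$, placed in degree zero, and there the
projection $y_0\mapsto0$ is $\chi$.
\end{proof}

\subsection{Flat sections}

\begin{prop}\label{resol}
There are strict quasi-isomorphisms of pairs
$$
(T_E,A_E)\to\big(\Om_E(\cT),\Om_E(\cA)\big),\qquad
(D_E,C_E)\to\big(\Om_E(\cD),\Om_E(\cC)\big),
$$
functorial for isomorphisms of $E$.
\end{prop}

\begin{proof}
\emph{The maps.} On $C_E$ we take the inclusion. For $P\in\U$ define an
$\mO$-linear operator $\wh P$ on $J$ by
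$$
\ev{\wh Pa}Q=\ev a{QP}.
$$
Associativity of $\U$ gives the first two identities below, and
(\ref{cop}) gives the third:
\begin{equation}\label{hat}
\wh{PQ}=\wh P\,\wh Q,\qquad \n_u\wh P=\wh P\,\n_u,\qquad
\wh P(ab)=(\wh{P'}a)(\wh{P''}b).
\end{equation}
By the third identity, $\wh f$ is multiplication by the jet
$Q\mapsto\rho(Q)f$, which we also call $\wh f$. It satisfies
$\wh P(\wh f)=\wh{\rho(P)f}$. This jet is flat and $\chi(\wh f)=f$, so
by lemma \ref{poinc} the map
\begin{equation}\label{fun}
\mO\to\Om_E(J),\qquad f\mapsto\wh f,
\end{equation}
is a quasi-isomorphism.

Again by (\ref{hat}), $\wh u$ is a flat section of $\cT^0$. Since
$\wh e_i(y^j)\equiv\delta_i^j$ modulo $I$, the $\wh e_i$ form a
$J$-basis of $\cT^0$. We may thus define maps $x\mapsto\wh x$ from
$T_E$, $A_E$, $D_E$ to $\cT$, $\cA$, $\cD$ by
\begin{align*}
\wh\gamma&=\wh u_0\wedge\dots\wedge\wh u_k
&&\text{for }\gamma=u_0\wedge\dots\wedge u_k,\\
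\wh\omega(\wh u_1,\dots,\wh u_k)&=\wh f
&&\text{for }f=\omega(u_1,\dots,u_k),\\
\wh P(a_0,\dots,a_k)&=(\wh P_0a_0)\cdots(\wh P_ka_k)
&&\text{for }P=P_0\otimes\dots\otimes P_k.
\end{align*}
Their values are flat, and $\wh{fx}=\wh f\,\wh x$.

\emph{They are quasi-isomorphisms.} The sheaves $T_E$, $A_E$, $D_E$ have
local $\mO$-bases consisting of the wedge products of the $e_i$, the
wedge products of the $\xi^i$, and the tensor products of the
$e^\alpha$. Because the $\wh e_i$ form a basis of $\cT^0$, these are
sent to $J$-bases of $\cT$, $\cA$, $\cD$ (for $\cD$, pass to symbols).
The bases so obtained are flat. Hence, locally and in each fiberwise
degree, the three maps are direct sums of copies of (\ref{fun}). For
$C_E$, lemma \ref{poinc} applies directly. The form degree is bounded by
$r$, so all four maps are also quasi-isomorphisms of total complexes.

\emph{They respect the operations.} We have
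$[\wh u,\wh v]=\wh{[u,v]}$ and $\wh u(\wh f)=\wh{\rho(u)f}$. By the
Leibniz rule and Cartan's formula, the maps on $T_E$ and $A_E$ therefore
respect the Schouten bracket and the de Rham differential. They respect
contractions by definition, and hence Lie derivatives. Iterating
(\ref{hat}) shows that $\wh{Q\circ_iP}$ is the result of substituting
$\wh P$ into the $i$-th argument of $\wh Q$. Also, $\wh{1\otimes1}$ is
the product of $J$. So the map on $D_E$ is a morphism of DGLAs. Finally,
for $P\in D_E^k$ and $Q\in\U$, the definition of the product of $J$
gives
$$
\ev{\wh P(a_0,\dots,a_k)}Q
=\ev{a_0\otimes\dots\otimes a_k}{\Delta^{(k)}(Q)\cdot P}.
$$
Thus $\ev{\wh P_{(i)}a}Q=\ev a{Q\circ_iP}$ for $a\in J_l$ and
$Q\in D_E^{l-k}$, and (\ref{act}) agrees term by term with (\ref{hact})
for $\Phi=\wh P$. The case $P=1\otimes1$ covers the differentials.
\end{proof}

\section{Proof of the formality theorem}\label{s:proof}

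\subsection{The middle arrows}

\begin{prop}\label{middle}
In the setting of subsection \ref{fiber}, suppose that $J$ is the
completed symmetric algebra $\hat S(W)$ of a vector bundle $W$. Then
there are an $\Linf$-quasi-isomorphism and a quasi-isomorphism of
$\Linf$-modules over its source,
$$
\cK^\n:\Om_F(\cT)\to\Om_F(\cD),\qquad
\cS^\n:\Om_F(\cC)\to\Om_F(\cA),
$$
functorial for isomorphisms of $(F,W,\n)$.
\end{prop}

\begin{proof}
Work over an open set $V$ on which $F$ and $W$ are trivial, and take a
frame of $W$ as coordinates $y$. Extend the maps of lemma \ref{base},
for $R=\mO(V)$, multilinearly over $\Om_F(V)$. Their formulas have
constant coefficients, so they remain morphisms when $d_F$ is added to
all four differentials. Filter by form degree and apply lemma
\ref{twist} to the one-form $B$ of (\ref{mc}). Properties (1) and (2)
give $B'=B$. By (\ref{mc}), the morphisms $\cK^B$ and $\cS^B$ therefore
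have the required sources and targets. On the graded quotients of this
finite filtration, $\cK^B_1$ and $\cS^B_0$ induce
$\mathrm{id}\otimes\cK_1$ and $\mathrm{id}\otimes\cS_0$. Hence they are
quasi-isomorphisms.

A change of frame $y\mapsto gy$, with $g\in GL_r(R)$, does not affect
$\cK$ and $\cS$, by equivariance. It changes the operator $d_F$, and
hence $B$, by a one-form with values in linear vector fields. By
property (3), this does not affect the sums (\ref{tw}). So $\cK^B$ and
$\cS^B$ do not depend on the frame. They therefore glue over $M$, and
the result is functorial.
\end{proof}

\subsection{Linear jets}

Let $p:\U\to E$ be an $\mO$-linear map such that
\begin{equation}\label{proj}
p(1)=0,\qquad p(u)=u\quad(u\in E).
\end{equation}
Its transpose $E^\vee\to I$ sends every dual frame $\xi^i$ to
coordinates in the sense of subsection \ref{coord}. It thus extends to
an isomorphism of $\mO$-algebras
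\begin{equation}\label{iso}
\hat S(E^\vee)\cong J.
\end{equation}

\begin{lem}\label{conn}
An $E$-connection $\pa^E$ on $E$ determines such a map $p$,
functorially in $(E,\pa^E)$.
\end{lem}

\begin{proof}
Define elements of $\U$ by $\sigma_0=1$ and
$$
\sigma_{n+1}(v,u_1,\dots,u_n)=v\,\sigma_n(u_1,\dots,u_n)
-\sum_{i=1}^n\sigma_n(u_1,\dots,\pa^E_vu_i,\dots,u_n).
$$
By induction, $\sigma_n$ is $\mO$-multilinear: when $u_i$ is replaced by
$fu_i$, the two terms containing $\rho(v)f$ cancel. Moreover,
$\sigma_n(u_1,\dots,u_n)$ equals $u_1\cdots u_n$ up to terms of lower
order. By the PBW theorem, the restrictions of the $\sigma_n$ to
symmetric tensors form an isomorphism $\bigoplus_nS^n(E)\to\U$. Let $p$
be the component $n=1$ of its inverse.
\end{proof}

\subsection{End of the proof of theorem \ref{main}}

Take the fiberwise complexes of the jet algebra and put
$$
\cL_1=\Om_E(\cT),\quad\cM_1=\Om_E(\cA),\quad
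\cL_2=\Om_E(\cD),\quad\cM_2=\Om_E(\cC).
$$
Proposition \ref{resol} gives the two outer squares of (\ref{diag}),
functorially in $E$. Lemma \ref{conn} gives the isomorphism (\ref{iso}).
Proposition \ref{middle}, with $F=E$ and $W=E^\vee$, then gives the
middle square, functorially in $(E,\pa^E)$. \qed

\medskip\noindent{\bf Remark.}
Nothing changes if $\mO$ is the sheaf of complex valued smooth functions
and the Lie algebroids are complex.

\section{Holomorphic Lie algebroids}\label{s:holo}

In this section $M$ is a complex manifold, $\mO$ is its sheaf of
holomorphic functions, and $\mO^\infty$ is its sheaf of complex valued
smooth functions. The definitions of section \ref{s:def} are read over
$\mO$.

\begin{thm}[{\cite[theorem 5.2]{CDH}}]
If $E$ is a holomorphic Lie algebroid over $M$, the pairs $(T_E,A_E)$
and $(D_E,C_E)$ are joined by a chain of $\Linf$-quasi-isomorphisms.
\end{thm}

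\begin{proof}
Section \ref{s:jets} is purely algebraic, so proposition \ref{resol}
holds over $\mO$. A holomorphic projection $p$ need not exist globally,
and for this reason we pass to smooth coefficients.

Let $F=(\mO^\infty\otimes E)\oplus T^{0,1}M$. This is a complex Lie
algebroid with anchor $\rho\oplus\mathrm{id}$, in which holomorphic
sections of $E$ commute with the fields $\pa/\pa\bar z^j$. The algebra
$J^\infty=\Hom(\U,\mO^\infty)$ has a flat $F$-connection by derivations:
holomorphic sections of $E$ act by (\ref{gro}), the fields
$\pa/\pa\bar z^j$ differentiate the values of a jet, and the two actions
commute. For $\cB=\cT,\cA,\cD,\cC$, let $\cB^\infty$ be the
corresponding fiberwise complex of $J^\infty$. The inclusions
\begin{equation}\label{dolb}
\Om_E(\cB)\to\Om_F(\cB^\infty)
\end{equation}
respect all operations and differentials.

Take a polydisc $V$ with a holomorphic frame of $E$ and holomorphic
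coordinates $y^i\in I(V)$. Then $J^\infty(V)=\mO^\infty(V)[[y]]$, and
the part of the differential that raises the degree in $d\bar z$ is
$\bar\pa$ acting on coefficients. By the Dolbeault--Grothendieck lemma,
$(\Om^{0,*}(V),\bar\pa)$ is a resolution of $\mO(V)$. Apply this to each
coefficient. Since the degree in $d\bar z$ is bounded, the maps
(\ref{dolb}) are quasi-isomorphisms.

Finally, $\mO$-linear maps $p:\U\to\mO^\infty\otimes E$ satisfying
(\ref{proj}) exist locally by the PBW theorem, and a partition of unity
combines them into a global one. As in (\ref{iso}), this identifies
$J^\infty$ with $\hat S(W)$ for the smooth bundle
$W=\mO^\infty\otimes E^\vee$. Proposition \ref{middle} now joins
$(\Om_F(\cT^\infty),\Om_F(\cA^\infty))$ to
$(\Om_F(\cD^\infty),\Om_F(\cC^\infty))$.
\end{proof}

\section{Concluding remarks}

On cohomology sheaves, diagram (\ref{diag}) induces the
Hochschild--Kostant--Rosenberg maps. Indeed, setting $\xi=y=0$ gives
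maps of complexes $\cL_2\to D_E$ and $\cM_1\to A_E$ that are left
inverse to those of proposition \ref{resol}. They kill every term of
(\ref{tw}) containing $B$, so only $\cK_1$ and $\cS_0$ remain.

Suppose that $\pa^E$ is torsion free. Sti\'enon and Xu \cite{SX} showed
that the PBW map then carries the canonical flat connection to the one
produced by Fedosov's iteration. We did not use this result, but it
explains why the iteration can be omitted: it computes the Taylor
coefficients of $B$, whereas the proof needs only equation (\ref{mc}).

The existence of $p$ is the only global ingredient of the argument. It
can fail for algebraic varieties, and for those we refer to the more
general construction of \cite{CRV}.

\end{document}
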